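\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Zygmund and Stein Conjectures on Manifolds]{On Failure of the Zygmund and Stein Conjectures over Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjectures of Zygmund and Stein on averages and Hilbert transforms along Lipschitz vector fields are false for geodesics on Riemannian manifolds of every dimension $d\ge3$. After an arbitrarily small $C^\infty$ perturbation of the Euclidean metric, or of any metric of constant curvature, there is a smooth vector field along which differentiation fails for the indicator of an open set, and along which the Hilbert transform of a continuous function diverges on a set of positive measure. Furthermore, every smooth metric has $C^{d-1}$-small perturbations for which the maximal function and the Hilbert transform along some smooth field are unbounded on every $L^p$, $p<\infty$. The construction starts from the metric perturbation of Minicozzi--Sogge and Sogge--Xi--Xu.
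\end{abstract}
\maketitle

\section{Introduction}
Let $v$ be a unit vector field on $\R^d$. A classical question asks whether Lebesgue's differentiation theorem holds in the direction of $v$, that is, whether
\begin{equation}\label{I1}
\lim_{r\to0}\frac1{2r}\int_{-r}^rf(x+tv(x))\,dt=f(x)\quad\text{for almost every }x.
\end{equation}
Nikodym sets show that some regularity of $v$ is needed. Zygmund's conjecture asserts that \eqref{I1} holds for $f\in L^2$ when $v$ is Lipschitz. Its companion, Stein's conjecture, asserts that the Hilbert transform along such a field, truncated at a small multiple of $\|v\|_{\rm Lip}^{-1}$, is of weak type $(2,2)$. We refer to Lacey and Li \cite{LL} for the history.

In 1989, Bourgain \cite{bourgain} proved \eqref{I1} for real analytic fields in the plane. Christ, Nagel, Stein and Wainger \cite{CNSW} treated smooth families of curves under a finite type condition. Bateman and Thiele \cite{BT} bounded the Hilbert transform on $L^p(\R^2)$, $3/2<p<\infty$, for non-vanishing fields that depend on one variable.

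Both questions make sense on a Riemannian manifold $(M,g)$, with geodesics in place of lines.

\begin{definition}
Let $v$ be a Lipschitz unit vector field near a compact set $Q\subset M$, and let $\gamma_x(t)=\exp_x(tv(x))$. For $x\in Q$ and small $\beta>0$, put
\[
A_rf(x)=\frac1{2r}\int_{-r}^rf(\gamma_x(t))\,dt,\qquad f_v^*(x)=\sup_{0<r<\beta}A_r|f|(x),
\]
\[
H_{v,r}f(x)=\int_{r<|t|<\beta}f(\gamma_x(t))\,\frac{dt}t,\qquad H_vf=\lim_{r\to0}H_{v,r}f.
\]
\end{definition}

The Riemannian forms of the two conjectures say that $A_rf\to f$ almost everywhere for $f\in L^2$, and that $H_v$ is of weak type $(2,2)$ once $\beta$ is small. They hold in the analytic category, whatever the curvature. This is a special case of a theorem on analytic families of curves.

\begin{theorem}[Stein and Street \cite{SS}]\label{analytic}
If $g$ and $v$ are real analytic, then near each point and for small $\beta$, the operators $f\mapsto f_v^*$ and $H_v$ are bounded on $L^p$ for $1<p<\infty$.
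\end{theorem}

On the other hand, it has long been known that differentiation can fail along the translates of a $C^\infty$ curve which is flat at the origin, see \cite{SW}. Such examples prescribe the curve issuing from each point. Geodesics cannot be prescribed in this way, since they all solve one second order equation. We are not aware of an earlier counterexample for geodesics in the direction of a Lipschitz field.

For the Nikodym maximal function, where the supremum is over all directions and the length is fixed, the effect of the metric is much better understood. Minicozzi and Sogge \cite{MS} found small perturbations of the Euclidean metric with Nikodym-type sets of dimension $\lceil\frac{d+1}2\rceil$. Sogge, Xi and Xu \cite{SXX} did the same for every metric with a local totally geodesic submanifold of that dimension. For later developments, see \cite{DGGZ}, \cite{DGG} and \cite{GGNSZ}. In dimension three, the idea in \cite{MS} and \cite{SXX} is to add the term
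\begin{equation}\label{I2}
2\alpha(x_1)\,p_2p_3
\end{equation}
to the cometric. It turns momentum $p_2$ tangent to a totally geodesic surface into displacement $x_3$ normal to that surface.

Those examples do not decide the questions above, because they collapse an open set at a fixed positive time. For Lipschitz $v$ and small $t$, the map $x\mapsto\gamma_x(t)$ is bi-Lipschitz. Hence the averages $A_r$ are uniformly bounded on every $L^p$, and a null set meets almost every short segment $\gamma_x$ in length zero.

In this paper, we show that the perturbation \eqref{I2} can nevertheless be made to destroy differentiation. All metrics and vector fields below are $C^\infty$. Norms are taken in a fixed coordinate chart, which may be placed in any given open set, and $g_\eps=g$ outside a compact subset of this chart.

\begin{theorem}\label{constant}
Let $(M^d,g)$, $d\ge3$, have constant sectional curvature. There is a coordinate cube $Q$, in which the $x_1$-lines are unit speed geodesics, with the following property. For every $\eps>0$ and $k\in\mathbb N$ there are a metric $g_\eps$ and a $g_\eps$-unit vector field $v$ near $Q$ with
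\[
\|g^{ij}-g_\eps^{ij}\|_{C^k}\le\eps,\qquad\|v-\partial_{x_1}\|_{C^k(Q)}\le\eps,
\]
an open set $E$ with $|E|\le\eps$, and a compact set $K\subset Q$ with $|Q\setminus K|\le\eps$, such that over $(M^d,g_\eps)$
\[
\limsup_{r\to0}A_r\chi_E(x)=1\quad\text{for every }x\in K.
\]
\end{theorem}

For small $\eps$ the set $K\setminus E$ has positive measure, so the Riemannian form of Zygmund's conjecture fails even for indicator functions. For the failure of maximal bounds, no assumption on the metric is needed.

\begin{theorem}\label{main}
Let $(M^d,g)$ be any Riemannian manifold with $d\ge3$, and let $k=d-1$. For every $\eps>0$ there are a metric $g_\eps$ with $\|g^{ij}-g_\eps^{ij}\|_{C^k}\le\eps$, and a $g_\eps$-unit vector field $v$ near a cube $Q$, such that for all small $\beta>0$ and all $1\le p<\infty$ the estimate
\[
|\{x\in Q:(\chi_F)_v^*(x)>1/2\}|^{1/p}\le C|F|^{1/p}
\]
is false over $(M^d,g_\eps)$. If $M$ has a local totally geodesic submanifold of dimension at least $2$ and at most $d-1$, the same holds for every $k\in\mathbb N$.
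\end{theorem}

The same examples disprove the Riemannian form of Stein's conjecture.

\begin{theorem}\label{hilbert}
The metrics and fields in Theorems \ref{constant} and \ref{main} can be chosen so that the following hold for all small $\beta>0$.
\begin{enumerate}
\item[(i)] In Theorem \ref{constant}, there is a continuous compactly supported function $f$ such that $\limsup_{r\to0}|H_{v,r}f(x)|=\infty$ for every $x\in K$.
\item[(ii)] In Theorem \ref{main}, the operator $H_v$, acting on $C_0^\infty$, is not of weak type $(p,p)$ for any $1\le p<\infty$.
\end{enumerate}
\end{theorem}

These results do not decide the original conjectures for the flat metric, and they say nothing about surfaces. They do show that for $d\ge3$ a positive answer in $\R^d$ cannot be stable under smooth perturbation of the metric.

A count of parameters explains both the difficulty and the way around it. Suppose that the geodesic starting at $x_1=s$ has tangential momentum $b(s)$. By the time it reaches $x_1=y$, the term \eqref{I2} has displaced it by about $b(s)\int_s^y\alpha$. We would like this to be a prescribed function of the two variables $s$ and $y$, but we have only two functions of one variable to choose. However, if the test function is periodic in $x_3$ with a tiny period $w$, then the displacement only matters modulo $w$. We take $\alpha$ to be a sum of narrow bumps with rapidly increasing masses. Each bump then reads off a different block of digits of $b(s)$, and this single number controls all the jumps of the geodesic independently.

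Two of the ingredients are borrowed, in addition to \eqref{I2}. Curves that sit at different heights on different scales are the classical source of counterexamples for flat curves \cite{SW}. The use of lacunarity to prescribe many fractional parts at once is standard in the theory of strong sweeping out, see \cite{ABJLRW}. What is new is that, through \eqref{I2}, the geodesics of one smooth metric can imitate such curves from almost all starting points at once.

The paper is arranged as follows. Section 2 treats one block of scales in the model case $\R^3$, and contains the two elementary lemmas used throughout. In Section 3, we nest infinitely many blocks and prove Theorem \ref{constant}. In Section 4, we linearize the geodesic flow and prove Theorem \ref{main}. The last section deals with the Hilbert transform. The proofs use none of the results quoted above.

\section{Instability of Maximal Bounds in Dimension $3$}
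We first describe the behavior that we want from the geodesics. Fix an integer $R\ge100$ and let $L=R^R$. Let $J$ be a compact interval, let $n\ge2RL$ be an integer, and put $\ell=|J|/n$. Cut $J$ into $n$ consecutive cells of length $\ell$. The $i$-th cell consists of a closed interval $I_i$ of length $(1-1/R)\ell$, called a \emph{step}, followed by a \emph{gap} $G_i$ of length $\ell/R$. A step $I_i$ is \emph{inner} if $L<i\le n-L$. The inner steps have total length at least $(1-2/R)|J|$.

For an integer $\nu$ with $0<|\nu|\le L$, let $j(\nu)\in\{1,\dots,R\}$ be the least positive integer $j$ with $|\nu|\le R^j$. Put
\[
\kappa(0)=0,\qquad
\kappa(\nu)=\begin{dcases}\frac{j(\nu)}R,&\nu>0,\\ \frac{j(\nu)}R+\frac1{2R},&\nu<0.\end{dcases}
\]
The term $1/(2R)$ will only be useful in Section 5.

\begin{definition}\label{pattern}
Let $w>0$. A $C^1$ curve $x(t)$, $|t|\le L\ell$, in $\R^d$ \emph{follows the pattern} $(J,R,n,w)$ if $x_1(0)$ lies in an inner step $I_i$, if $1/2\le\dot x_1\le1$, and if
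\[
\operatorname{dist}\Big(\frac{x_3(t)-x_3(0)}w-\kappa(\nu),\ \Z\Big)\le2R^{-2}\quad\text{whenever }x_1(t)\in I_{i+\nu}.
\]
\end{definition}

Along such a curve, $x_1(t)$ stays in the cells numbered $i-L,\dots,i+L$, and hence in $J$. The following set has density $3/R$:
\[
E(R,w)=\{x:\ x_3/w\in(0,3/R)+\Z\}.
\]

\begin{lemma}\label{average}
If $x(t)$ follows the pattern $(J,R,n,w)$, then for some $r\in[\ell,L\ell]$
\[
\frac1{2r}\,\big|\{t\in[-r,r]:x(t)\in E(R,w)\}\big|\ge1-\frac6R.
\]
\end{lemma}
\begin{proof}
Choose $j\in\{1,\dots,R\}$ with $x_3(0)/w+j/R\in[1/R,2/R)+\Z$, and let $r=R^j\ell$. For $|t|\le r$, the point $x_1(t)$ lies in a cell numbered $i+\nu$ with $|\nu|\le R^j$. If it lies in the step $I_{i+\nu}$ and $|\nu|>R^{j-1}$, then $j(\nu)=j$. In this case, modulo $1$,
\[
\frac{x_3(t)}w\in\Big[\frac1R-\frac2{R^2},\ \frac5{2R}+\frac2{R^2}\Big]\subset\Big(0,\frac3R\Big).
\]
The remaining values of $x_1$ have measure at most
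\[
(2R^{j-1}+1)\ell+(2R^j+1)\ell/R\le6r/R.
\]
Since $\dot x_1\ge1/2$, they account for a set of times of measure at most $12r/R$.
\end{proof}

The next lemma produces the pattern from one parameter. Think of $\phi_q(b)$ as the jump of $x_3/w$ across the gap $G_q$ for a geodesic with momentum $b$. The total jump from $I_i$ to $I_{i+\nu}$ is then
\[
S_{i,\nu}=\sum_{q=i}^{i+\nu-1}\phi_q\quad(\nu\ge0),\qquad S_{i,\nu}=-\sum_{q=i+\nu}^{i-1}\phi_q\quad(\nu<0).
\]
We write $\Lambda=4R^2L$.

\begin{lemma}\label{digits}
Let $\lambda>0$, and let $B$ be an interval of length at least $2/\lambda$. Suppose that $\phi_1,\dots,\phi_n\in C^1(B)$ satisfy
\[
\lambda\Lambda^q\le\phi_q'\le2\lambda\Lambda^q.
\]
Then for each inner step $I_i$ there is $b_i\in B$ such that
\[
\operatorname{dist}\big(S_{i,\nu}(b_i)-\kappa(\nu),\ \Z\big)\le R^{-2}\quad\text{for all }|\nu|\le L.
\]
\end{lemma}
\begin{proof}
Let $\eta=4/\Lambda=R^{-2}L^{-1}$. Put $c_q=\kappa(q+1-i)-\kappa(q-i)$ for $i-L\le q<i+L$, and $c_q=0$ for the other $q$. We choose nested intervals $B=B_0\supset B_1\supset\dots\supset B_n$ such that
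\[
|B_q|\ge\frac2{\lambda\Lambda^{q+1}},\qquad\phi_q(B_q)\subset c_q+[0,\eta]+\Z\quad(q\ge1).
\]
Given $B_{q-1}$, the interval $\phi_q(B_{q-1})$ has length at least $2$. It therefore contains an integer translate of $c_q+[0,\eta]$. Let $B_q$ be the preimage of this translate. Its length is at least $\eta/(2\lambda\Lambda^q)=2/(\lambda\Lambda^{q+1})$, as required.

Take any $b_i\in B_n$. The signed sum of the $c_q$ corresponding to $S_{i,\nu}$ telescopes to $\kappa(\nu)$, and the error is at most $L\eta=R^{-2}$.
\end{proof}

We fix two families of cutoffs, depending only on $J$, $R$ and $n$. Let $\theta_q\ge0$ be smooth, supported in the interior of $G_q$, and of integral one. For each inner step, let $\zeta_i$ be smooth, with $0\le\zeta_i\le1$, equal to $1$ on $I_i$, and supported in the interior of $G_{i-1}\cup I_i\cup G_i$. For $\mu>0$ put
\begin{equation}\label{alpha}
\alpha_{J,\mu}=\mu\sum_{q=1}^n\Lambda^q\theta_q.
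\end{equation}
This function vanishes on all the steps, and it tends to zero in every $C^k$ as $\mu\to0$.

Now consider $\R^3$ with the cometric
\[
p_1^2+p_2^2+p_3^2+2\alpha(x_1)p_2p_3,\qquad\alpha=\alpha_{J,\mu},\quad|J|\le1.
\]
The momenta $p_2$ and $p_3$ are conserved. So the geodesic with initial momentum $(\sqrt{1-b^2},b,0)$ satisfies
\[
\dot x=\big(\sqrt{1-b^2},\ b,\ \alpha(x_1)b\big).
\]
Its $x_3$-coordinate is constant over each step, and across $G_q$ it jumps by $w\phi_q(b)$, where
\[
\phi_q(b)=\frac{\mu\Lambda^q}w\cdot\frac b{\sqrt{1-b^2}}.
\]
If $w$ is small, Lemma \ref{digits} applies with $\lambda=\mu/w$ and $B=[0,2w/\mu]$. Put $b(x_1)=\sum_ib_i\zeta_i(x_1)$, and let $v(x)$ be the velocity above with $b=b(x_1)$. Then $\gamma_x$ follows the pattern whenever $x_1$ lies in an inner step.

Let $F=E(R,w)\cap(J\times[-1,2]^2)$, so that $|F|\le C|J|/R$. If $\beta>L\ell$, Lemma \ref{average} gives $(\chi_F)^*_v>1/2$ on a subset of $J\times[0,1]^2$ of measure at least $|J|/2$. The $L^p$ norm of the maximal operator is thus at least $cR^{1/p}$.

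The order of the choices is what matters. We first choose $R$, $J$ and $n$. We then choose $\mu$, to make $\alpha$ small in $C^k$. We choose $w$ last, and since $0\le b_i\le2w/\mu$, this makes $b$ small in $C^k$ as well. The lower bound $cR^{1/p}$ is not affected by the last two choices.

\section{Failure of Differentiation over Manifolds of Constant Curvature}
Up to scaling, a metric of constant curvature is locally isometric to the Euclidean metric or to one of
\[
dx_1^2+\cos^2x_1\,dx_2^2+\sin^2x_1\,g_{S^{d-2}},\qquad dx_1^2+\cosh^2x_1\,dx_2^2+\sinh^2x_1\,g_{S^{d-2}},
\]
with $0<x_1<\pi/2$. So we can choose coordinates near a cube $Q^*=[-2\delta,2\delta]^d$, $\delta\le1$, in which the cometric is
\begin{equation}\label{warped}
p_1^2+a(x_1)p_2^2+\sum_{i,j\ge3}h^{ij}(x)p_ip_j.
\end{equation}
This is the only property of $g$ that we use. Let $Q=[-\delta,\delta]^d$, and let $\psi$ be a smooth function, compactly supported in the chart, with $0\le\psi\le1$ and $\psi=1$ on $Q^*$.

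Given smooth functions $\alpha$ and $b$ supported in $[-\delta,\delta]$, define $g_\eps$ by adding $2\psi(x)\alpha(x_1)p_2p_3$ to \eqref{warped}. On $Q^*$, put
\[
v=\big(\sqrt{1-ab^2},\ ab,\ \alpha b,\ 0,\dots,0\big),
\]
where $a$, $b$ and $\alpha$ are evaluated at $x_1$. This is the $g_\eps$-unit field dual to the covector $(\sqrt{1-ab^2},b,0,\dots,0)$.

Fix $\sigma_1\in(0,1)$ so small that $\sigma_1\sup a\le1/3$, and so that whenever $\|\alpha\|_{C^k},\|b\|_{C^k}\le\sigma_1$, the form $g_\eps$ is positive definite and the two $C^k$ bounds in Theorem \ref{constant} hold.

\begin{lemma}\label{geodesic}
Let $\|\alpha\|_{C^k},\|b\|_{C^k}\le\sigma_1$, let $x\in Q$, and put $s=x_1$. For $|t|\le\delta$, the geodesic $x(t)=\gamma_x(t)$ stays in $Q^*$ and satisfies $1/2\le\dot x_1\le1$ and $|\dot x_3|\le1$. Moreover,
\[
x_3(t)-x_3(0)=D\big(\alpha,b(s);s,x_1(t)\big),\quad\text{where}\quad D(\alpha,b;s,y)=\int_s^y\frac{\alpha(u)\,b}{\sqrt{1-a(u)b^2}}\,du.
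\]
\end{lemma}
\begin{proof}
In $Q^*$ the Hamiltonian is
\[
H=\frac12\Big(p_1^2+a(x_1)p_2^2+\sum_{i,j\ge3}h^{ij}p_ip_j\Big)+\alpha(x_1)p_2p_3.
\]
For $j\ge2$, the derivative $\partial H/\partial x_j$ vanishes when $p_3=\dots=p_d=0$. Hence the conditions $p_2=b(s)$ and $p_3=\dots=p_d=0$ are preserved by the flow. Since $2H=1$, the equations $\dot x=\partial H/\partial p$ become
\[
\dot x_1=\sqrt{1-a(x_1)b(s)^2},\qquad\dot x_2=a(x_1)b(s),\qquad\dot x_3=\alpha(x_1)b(s),
\]
with the other coordinates constant. Each of these speeds is at most $1$ in absolute value, and $ab^2\le1/3$. The formula follows on integrating $dx_3/dx_1$.
\end{proof}

When $ab^2\le1/3$, the function $b\mapsto b/\sqrt{1-ab^2}$ has derivative $(1-ab^2)^{-3/2}\in[1,2]$. Therefore, for data of size at most $\sigma_1$ and $s,y\in[-2\delta,2\delta]$,
\begin{equation}\label{stable}
|D(\alpha,b;s,y)-D(\tilde\alpha,\tilde b;s,y)|\le8\big(\|\alpha-\tilde\alpha\|_\infty+|b-\tilde b|\big).
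\end{equation}

We now construct $\alpha=\sum_{m\ge1}\alpha^{(m)}$ and $b=\sum_{m\ge1}b^{(m)}$, placing the blocks of each stage inside the steps of the previous one. Let $R_*\ge100$ be a large integer, and put
\[
R_m=R_*^m,\qquad L_m=R_m^{R_m},\qquad w_0=\delta,\qquad\mathcal C_0=[-\delta,\delta].
\]
Suppose that the first $m-1$ stages have produced numbers $w_{m-1}$, $\sigma_m$ and a set $\mathcal C_{m-1}$. We assume that $\mathcal C_{m-1}$ is a finite union of disjoint compact intervals $J$ of equal length, and that on each $J$ the sum $\sum_{l<m}\alpha^{(l)}$ vanishes and the sum $\sum_{l<m}b^{(l)}$ equals a constant $b_J$, with $|b_J|<\sigma_1$. Stage $m$ consists of four choices.

\begin{itemize}
\item Choose $n_m\ge2R_mL_m$ so large that $\ell_m=|J|/n_m$ satisfies
\begin{equation}\label{separate}
L_m\ell_m\le w_{m-1}/R_{m-1}.
\end{equation}
Divide each $J$ as in Section 2, with $R=R_m$ and $n=n_m$. Let $\mathcal C_m$ be the union of all the inner steps.

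\item Choose $\mu>0$ so small that $\alpha^{(m)}=\sum_J\alpha_{J,\mu}$ satisfies $\|\alpha^{(m)}\|_{C^{k+m}}\le2^{-m}\sigma_m$.

\item For small $w>0$ and each $J$, apply Lemma \ref{digits} with $\lambda=\mu/w$, $B=[b_J,b_J+2w/\mu]$ and
\[
\phi_q(b)=\frac{\mu\Lambda^q}w\int\frac{\theta_q(u)\,b}{\sqrt{1-a(u)b^2}}\,du.
\]
Its hypothesis holds by the derivative bound preceding \eqref{stable}. With the resulting numbers $b_{J,i}$, put
\[
b^{(m)}=\sum_{J}\sum_i(b_{J,i}-b_J)\zeta_{J,i}.
\]
The cutoffs do not depend on $w$, and the coefficients are at most $2w/\mu$. So we can choose $w=w_m\le w_{m-1}/2$ with $\|b^{(m)}\|_{C^{k+m}}\le2^{-m}\sigma_m$.

\item Put $\sigma_{m+1}=\min(\sigma_m,\ w_mR_m^{-2}/16)$.
\end{itemize}
Since $\alpha^{(m)}$ vanishes and $b^{(m)}$ is constant on each inner step, the induction continues. Both series converge in $C^\infty$, and their sums have $C^k$ norm at most $\sigma_1$. Define
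\[
K=\Big(\bigcap_m\mathcal C_m\Big)\times[-\delta,\delta]^{d-1},\qquad E=\operatorname{int}Q^*\cap\bigcup_{m\ge1}E(R_m,w_m).
\]
Both $|Q\setminus K|$ and $|E|$ are at most $C\sum_m R_m^{-1}$, which is less than $\eps$ if $R_*$ is large.

\begin{lemma}\label{allscales}
For every $x\in K$ and every $m\ge1$, the geodesic $\gamma_x$ follows the pattern $(J,R_m,n_m,w_m)$, where $J$ is the component of $\mathcal C_{m-1}$ containing $x_1$.
\end{lemma}
\begin{proof}
Let $s=x_1$ lie in the inner step $I_i$ of $J$, and let $y\in I_{i+\nu}$ with $|\nu|\le L_m$. On $J$ we have $\sum_{l\le m}\alpha^{(l)}=\alpha_{J,\mu}$, and $\sum_{l\le m}b^{(l)}(s)=b_{J,i}$. Hence
\[
\frac1{w_m}D\Big(\sum_{l\le m}\alpha^{(l)},\sum_{l\le m}b^{(l)}(s);s,y\Big)=S_{i,\nu}(b_{J,i}).
\]
By Lemma \ref{digits}, this is within $R_m^{-2}$ of $\kappa(\nu)+\Z$. The later stages change $\alpha$ and $b$ by at most $\sigma_{m+1}$ each. By \eqref{stable}, they change $D$ by at most $16\sigma_{m+1}\le w_mR_m^{-2}$. The claim now follows from Lemma \ref{geodesic}.
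\end{proof}

We can now finish the proof of Theorem \ref{constant}. Let $x\in K$. By Lemmas \ref{average} and \ref{allscales}, for all large $m$ there is $r_m\le L_m\ell_m$ with
\[
A_{r_m}\chi_E(x)\ge1-6/R_m.
\]
By \eqref{separate}, $r_m\to0$, and the theorem is proved.

\begin{corollary}
On a manifold of dimension $d\ge3$, every smooth metric is a $C^1$ limit of smooth metrics for which differentiation of an indicator function fails along some smooth vector field.
\end{corollary}
\begin{proof}
In normal coordinates, $g^{ij}=\delta^{ij}+O(|x|^2)$. A cutoff at scale $r$ therefore makes the metric flat near the origin, and changes it by $O(r)$ in $C^1$. Apply Theorem \ref{constant} in the flat region.
\end{proof}

\section{Instability of Maximal Bounds on General Manifolds}
A general geodesic flow cannot be integrated as in Lemma \ref{geodesic}. However, $w$ is chosen last, so we may work in an arbitrarily thin tube about one geodesic, where only the linearized flow matters. Write $x'=(x_2,\dots,x_d)$ and $p'=(p_2,\dots,p_d)$, and let $|\cdot|$ denote the maximum norm. We need coordinates near $Q^*=[-2\delta,2\delta]^d$, $\delta\le1$, in which the cometric is
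\begin{equation}\label{normal}
p_1^2+\sum_{i,j\ge2}g^{ij}(x)p_ip_j,\qquad\text{with}\quad g^{23}(x_1,0)=0\quad\text{for }|x_1|\le2\delta.
\end{equation}

\begin{lemma}\label{coordinates}
If $M^d$ has a local totally geodesic submanifold $N$ with $2\le\dim N\le d-1$, then it has coordinates satisfying \eqref{normal}. For an arbitrary metric with $d\ge3$, such coordinates exist after an arbitrarily $C^{d-1}$-small perturbation.
\end{lemma}
\begin{proof}
In the first case, use geodesic polar coordinates about a point $o\in N$, near a geodesic $\gamma\subset N$ with initial unit velocity $e$. Let $x_1$ be the distance from $o$ minus a small constant, and let $x'=0$ on $\gamma$. Choose the angular coordinates so that at $e$ each of $\partial_2,\dots,\partial_d$ is either tangent or orthogonal to $T_oN$, with $\partial_2$ tangent and $\partial_3$ orthogonal.

Along $\gamma$, the $\partial_j$ are Jacobi fields vanishing at $o$. Since $N$ is totally geodesic, parallel transport and the Jacobi operator preserve $TN$ and its orthogonal complement. So each $\partial_j$ remains tangent or remains normal to $N$. The matrix $(g_{ij})$ is thus block diagonal along $\gamma$. So is its inverse, which gives \eqref{normal}.

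In the second case, take a point $o$ and a unit vector $e\in T_oM$. Let $x'$ be the coordinates on the hypersurface $\exp_o(e^\perp)$ given by an orthonormal basis of $e^\perp$, and let $x_1$ be the signed distance to this hypersurface. The cometric then has the form in \eqref{normal}, except for the vanishing condition.

Put $G(x_1)=(g^{ij}(x_1,0))_{i,j\ge2}$. We have $G(0)=I$. We also have $G'(0)=0$, because the second fundamental form of the hypersurface vanishes at $o$. Let $\xi\in\R^{d-1}$ be a unit eigenvector of the symmetric matrix $G''(0)$. The space $\xi^\perp$ has dimension $d-2$, so it contains a unit vector $\xi'$ satisfying the $d-3$ linear conditions
\[
\langle\xi,G^{(j)}(0)\xi'\rangle=0,\qquad3\le j\le d-1.
\]
The same identity holds automatically for $j=0,1,2$. Rotate $x'$ so that $\xi'$ and $\xi$ become the $x_2$ and $x_3$ directions. Then $g^{23}(x_1,0)=O(|x_1|^d)$.

Let $\chi\in C_0^\infty(\R)$ equal $1$ on $[-1,1]$, and let $\tilde\chi(x')$ be a fixed cutoff equal to $1$ near $0$. Subtract $\chi(x_1/r)\tilde\chi(x')g^{23}(x_1,0)$ from $g^{23}$ and from $g^{32}$. This changes the cometric by $O(r)$ in $C^{d-1}$, and \eqref{normal} holds once $2\delta\le r$.
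\end{proof}

It remains to prove Theorem \ref{main}, for an arbitrary $k$, under the assumption \eqref{normal}. Take $Q$ and $\psi$ as before, and define $g_\eps$ by adding $2\psi(x)\alpha(x_1)p_2p_3$ to \eqref{normal}. Let $v$ be the $g_\eps$-unit field dual to
\[
\Big(\sqrt{1-g^{22}(x)b(x_1)^2},\ b(x_1),\ 0,\dots,0\Big).
\]
Fix $\sigma\in(0,1)$ so small that whenever $\|\alpha\|_{C^k},\|b\|_{C^k}\le\sigma$, the field $v$ is smooth near $Q$, the cometric $g_\eps$ is at least half of \eqref{normal}, and the two cometrics differ by at most $\eps$ in $C^k$.

\begin{lemma}\label{linear}
There are constants $C_0\ge1$ and $\rho_0>0$, independent of such $\alpha$ and $b$, with the following property. Suppose that $|x_1|\le\delta$, $|x'|\le\rho\le\rho_0$, and that $b_0=b(x_1)$ satisfies $|b_0|\le\rho$. Then for $|t|\le\delta$ the geodesic $x(t)=\gamma_x(t)$ satisfies
\[
\tfrac12\le\dot x_1\le1,\qquad|x'(t)-x'(0)|\le C_0|b_0|,\qquad|\dot x_3-b_0\alpha(x_1(t))|\le C_0\rho^2,
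\]
and
\[
\Big|x_3(t)-x_3(0)-b_0\int_{x_1(0)}^{x_1(t)}\alpha(u)\,du\Big|\le C_0\rho^2.
\]
\end{lemma}
\begin{proof}
As long as the geodesic is in $Q^*$, Hamilton's equations give
\[
\dot p_j=-\frac12\sum_{i,l\ge2}\partial_jg^{il}\,p_ip_l=O(|p'|^2),\qquad j\ge2.
\]
No derivative of $\alpha$ appears here. Hence $p'(t)=(b_0,0,\dots,0)+O(b_0^2)$ if $\rho_0$ is small. Conservation of energy gives $\dot x_1=p_1=1-O(b_0^2)$ and $p_1\le1$. We also have $\dot x'=O(|p'|)=O(|b_0|)$. In particular $x'(t)=O(\rho)$, and the geodesic does stay in $Q^*$ for $|t|\le\delta$.

By \eqref{normal}, $g^{23}(x(t))=O(\rho)$. Therefore
\[
\dot x_3=\sum_{j\ge2}g^{3j}p_j+\alpha(x_1)p_2=b_0\alpha(x_1)+O(\rho^2).
\]
The last estimate follows by integration, since $\dot x_1=1+O(\rho^2)$.
\end{proof}

This time we put the blocks side by side. For $m\ge1$ let
\[
J_m=[4^{-m}\delta,\ 2\cdot4^{-m}\delta],\qquad R_m=100^m,\qquad L_m=R_m^{R_m},\qquad n_m=2R_mL_m,
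\]
and let $\ell_m=|J_m|/n_m$. Choose $\mu_m$ so that $\alpha^{(m)}=\alpha_{J_m,\mu_m}$ has $C^{k+m}$ norm at most $2^{-m}\sigma$. For $w>0$, apply Lemma \ref{digits} to the linear functions
\[
\phi_q(b)=\mu_m\Lambda^qb/w\quad\text{on }B=[0,2w/\mu_m].
\]
Put $b^{(m)}=\sum_ib_i\zeta_i$ and $\rho_m=C_0\max(1,2/\mu_m)\,w$. Now choose $w=w_m$ so small that
\begin{equation}\label{thin}
\|b^{(m)}\|_{C^{k+m}}\le2^{-m}\sigma,\qquad\rho_m\le\min(\rho_0,\delta/4),\qquad C_0\rho_m^2\le w_mR_m^{-2}.
\end{equation}
The last condition can be met because its left side is quadratic in $w_m$. Let $\alpha=\sum\alpha^{(m)}$ and $b=\sum b^{(m)}$. These functions are smooth, and on $J_m$ they agree with $\alpha^{(m)}$ and $b^{(m)}$.

Let $T_m=J_m\times\{|x'|\le2\rho_m\}$. Let $X_m$ be the set of $x$ such that $|x'|\le\rho_m$ and $x_1$ lies in the middle half of an inner step of $J_m$. Then $|X_m|\ge c|T_m|$, with $c>0$ independent of $m$. By Lemmas \ref{digits} and \ref{linear} and by \eqref{thin}, for every $x\in X_m$,
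\begin{equation}\label{follows}
\gamma_x\text{ follows the pattern }(J_m,R_m,n_m,w_m),\text{ and }\gamma_x(t)\in T_m\text{ for }|t|\le L_m\ell_m.
\end{equation}

Put $F_m=T_m\cap E(R_m,w_m)$. Since $\rho_m\ge w_m$, we have $|F_m|\le C|T_m|/R_m$. Fix $\beta\in(0,\delta]$. For all large $m$ we have $L_m\ell_m<\beta$, so Lemma \ref{average} gives $(\chi_{F_m})^*_v>1/2$ on $X_m$. Since
\[
|X_m|/|F_m|\ge c'R_m\to\infty,
\]
the proof of Theorem \ref{main} is complete.

\section{Instability for Singular Integral Bounds}
We now use the extra term $1/(2R)$ in the definition of $\kappa$. It makes the function
\[
e(x)=e^{2\pi iRx_3/w}
\]
behave like a multiple of $\operatorname{sgn}t$ along any curve that follows the pattern.

\begin{lemma}\label{sign}
If $x(t)$ follows the pattern $(J,R,n,w)$, then
\[
\Big|\int_{2\ell<|t|<L\ell}e(x(t))\,\frac{dt}t\Big|\ge\log L.
\]
\end{lemma}
\begin{proof}
For $|t|>2\ell$, the point $x_1(t)$ lies in a cell numbered $i+\nu$, where $\nu\ne0$ has the sign of $t$. Note that $R\kappa(\nu)$ is an integer for $\nu>0$, and an integer plus $1/2$ for $\nu<0$. So when $x_1(t)$ lies in a step,
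\[
|e(x(t))-\operatorname{sgn}(t)\,e(x(0))|\le4\pi/R.
\]
When $x_1(t)$ lies in a gap, we bound this difference by $2$.

Let $T\ge\ell$. As $t$ runs over either half of $\{T\le|t|\le2T\}$, the point $x_1(t)$ meets at most $T/\ell+2\le3T/\ell$ gaps. It spends a time at most $6T/R$ in them. Thus the gap times in this dyadic block have measure at most $12/R$ with respect to $dt/|t|$. At most $\log_2L$ blocks cover the range of integration. The integral therefore differs from $2e(x(0))\log(L/2)$ by at most
\[
\frac{8\pi\log L+24\log_2L}R\le\frac{60\log L}R.
\]
Since $R\ge100$ and $L=R^R$, the lemma follows.
\end{proof}

In both constructions, let $e_m$ be the function $e$ with $R=R_m$ and $w=w_m$, and fix $\beta\in(0,\delta]$.

\begin{proof}[Proof of Theorem \ref{hilbert} (i)]
In the setting of Section 3, the function
\[
f=\psi\sum_{l\ge1}10^{-l}e_l
\]
is continuous and compactly supported. Let $x\in K$, and let $m$ be so large that $L_m\ell_m<\beta$. We estimate, term by term,
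\[
H_{v,2\ell_m}f(x)-H_{v,L_m\ell_m}f(x)=\sum_{l\ge1}10^{-l}\int_{2\ell_m<|t|<L_m\ell_m}e_l(\gamma_x(t))\,\frac{dt}t.
\]
By Lemmas \ref{allscales} and \ref{sign}, the term $l=m$ has modulus at least $10^{-m}\log L_m$. The terms with $l>m$ contribute at most $\frac29\cdot10^{-m}\log L_m$ in total.

For $l<m$, we use $|\dot x_3|\le1$ and \eqref{separate}. They show that $e_l\circ\gamma_x$ has Lipschitz constant at most
\[
2\pi R_{m-1}/w_{m-1}\le2\pi/(L_m\ell_m).
\]
Since the kernel is odd, each of these integrals is at most $4\pi$, and their weighted sum is less than $2$. Consequently
\[
|H_{v,2\ell_m}f(x)-H_{v,L_m\ell_m}f(x)|\ge\tfrac79\cdot10^{-m}\log L_m-2.
\]
As $\log L_m\ge R_m\ge100^m$, the right side tends to infinity, while both truncation radii tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert} (ii)]
In the setting of Section 4, let $\chi_m$ be a smooth cutoff with $0\le\chi_m\le1$, equal to $1$ on $T_m$, and supported in the concentric box with twice the side lengths. Put $f_m=\chi_me_m$, so that $\|f_m\|_p^p\le C|T_m|$. Let $x\in X_m$, with $m$ so large that $4|J_m|<\beta$. We split $H_vf_m(x)$ into four parts.

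For $|t|\le\ell_m/8$, the point $x_1(t)$ stays in its initial step, where $\alpha=0$. By Lemma \ref{linear} and \eqref{thin}, $|\dot x_3|\le w_m/R_m$ there. So $f_m\circ\gamma_x$ has Lipschitz constant at most $2\pi$ on this interval, and this part of the principal value is at most $2$.

The range $\ell_m/8<|t|\le2\ell_m$ contributes at most $2\log16<6$.

By \eqref{follows} and Lemma \ref{sign}, the range $2\ell_m<|t|<L_m\ell_m$ contributes a term of modulus at least $\log L_m$.

Finally, $f_m(\gamma_x(t))=0$ for $4|J_m|<|t|<\beta$, because $\dot x_1\ge1/2$. So the range $|t|\ge L_m\ell_m$ contributes at most
\[
2\log\frac{4|J_m|}{L_m\ell_m}=2\log(8R_m).
\]

Altogether, on $X_m$,
\[
|H_vf_m|\ge R_m\log R_m-2\log(8R_m)-8\ge R_m.
\]
Since $|X_m|\ge c|T_m|$, the weak $L^p$ norm of $H_vf_m$ on $Q$ is at least $c'R_m\|f_m\|_p$. Letting $m\to\infty$ completes the proof.
\end{proof}

\end{document}
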